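\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A Short Proof of Convergence to Equilibrium for a Nematic
Liquid Crystal Model with Kinematic Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Wu, Xu and Liu on global
well-posedness, convergence to a steady state and convergence rate for
nematic liquid crystal flows with kinematic transport, in $2D$ and in
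their two $3D$ cases. One energy inequality for a linear system supplies
all the estimates needed beyond the basic energy law. The rate in strong
norms takes no further energy estimate: it follows from the
Landau--Kolmogorov inequality, applied to the total energy as a function
of time.
\medskip

\noindent\textbf{Keywords}: Liquid crystal flows, kinematic transport,
\L ojasiewicz--Simon inequality, Landau--Kolmogorov inequality.\\
\textbf{AMS Subject Classification}: 35B40, 35Q35, 76A15, 76D05.
\end{abstract}

\section{Introduction}

This paper is concerned with the hydrodynamic system
\begin{align}
&v_t+v\cdot\nabla v-\nu\Delta v+\nabla P
 =\nabla\cdot[\alpha\,\mu\otimes d-(1-\alpha)\,d\otimes\mu
 -\nabla d\odot\nabla d],\label{1}\\
&\nabla\cdot v=0,\label{2}\\
&d_t+v\cdot\nabla d-\alpha(\nabla v)d+(1-\alpha)(\nabla v)^Td=-\mu,
 \qquad \mu:=-\Delta d+f(d),\label{3}
\end{align}
for the velocity $v$, pressure $P$ and director $d$ of a nematic liquid
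crystal in dimension $n=2,3$. Both $v$ and $d$ take values in $\R^n$, and
$\nu>0$ is the viscosity. The number $\alpha\in[0,1]$ encodes the
molecular shape, from discs ($\alpha=0$) to rods ($\alpha=1$). The
function $f(d)=\eta^{-2}(|d|^2-1)d$, $\eta\in(0,1]$, is the gradient of
$F(d)=\frac1{4\eta^2}(|d|^2-1)^2$. Our conventions are
$(\nabla v)_{ij}=\partial_jv_i$, $(a\otimes b)_{ij}=a_ib_j$ and
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and the
divergence of a matrix is taken row by row. The other physical constants
are normalized to $1$, as in \cite{WXL}. We work on the torus
$\T^n=\R^n/\mathbb{Z}^n$ and prescribe
\begin{equation}\label{4}
(v,d)|_{t=0}=(v_0,d_0)\in V\times H^2,
\end{equation}
where $V$ consists of the divergence free $H^1$ fields with zero mean.
The elastic energy and the total energy are
\[
E(d)=\int_{\T^n}\Big(\frac12|\nabla d|^2+F(d)\Big)dx,\qquad
\cE=\frac12\int_{\T^n}|v|^2dx+E(d).
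\]

For the model without stretching terms, well-posedness is due to Lin and
Liu \cite{LL95} and convergence to equilibrium to Wu \cite{W10}. Sun and
Liu \cite{SL} constructed global solutions of \eqref{1}--\eqref{4} for
$\alpha=1$. The three theorems below were proved by Wu, Xu and Liu
\cite{WXL}, and our aim is to prove them more simply. By a
\emph{classical solution} we mean one that is continuous in time with
values in $V\times H^2$ and is $C^\infty$ in $(x,t)$ for $t>0$.

\begin{theorem}\label{T1}
Let $n=2$, $\alpha\in[0,1]$ and $(v_0,d_0)\in V\times H^2$. Then
\eqref{1}--\eqref{4} has exactly one global classical solution $(v,d)$.
There is a solution $d_\infty$ of $-\Delta d_\infty+f(d_\infty)=0$ on
$\T^n$ such that
\begin{equation}\label{rate}
\|v(t)\|_{H^1}+\|d(t)-d_\infty\|_{H^2}
\le C(1+t)^{-\frac{\theta}{1-2\theta}},\qquad\forall\,t\ge0,
\end{equation}
where $\theta\in(0,\frac12)$ is any \L ojasiewicz exponent of $d_\infty$
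(cf. Lemma \ref{LS}).
\end{theorem}

\begin{theorem}\label{T2}
Let $n=3$ and $(v_0,d_0)\in V\times H^2$. There is $\nu_0$, depending only
on $\eta$, $\|v_0\|_{H^1}$ and $\|d_0\|_{H^2}$, such that the conclusions
of Theorem \ref{T1} hold for all $\nu\ge\nu_0$ and $\alpha\in[0,1]$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n=3$ and let $d^*\in H^2$ be an absolute minimizer of $E$. There is
$\sigma\in(0,1]$, depending only on $\nu$ and $\eta$, such that the
conclusions of Theorem \ref{T1} hold for all $\alpha\in[0,1]$ and all
$(v_0,d_0)\in V\times H^2$ with $\|v_0\|_{H^1}+\|d_0-d^*\|_{H^2}<\sigma$.
\end{theorem}

\begin{remark}\label{const}
We obtain \eqref{rate} with $C=C_0(1+t_0)^{\theta/(1-2\theta)}$. Here $C_0$
depends only on $\nu$, $\eta$, $\theta$, $\|v_0\|_{H^1}$ and
$\|d_0\|_{H^2}$, and $t_0$ is a time after which the solution is trapped
near $(0,d_\infty)$. The constant in \cite{WXL} absorbs such a time too,
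although the statement there does not list it. Section 5 shows that this
dependence is unavoidable.
\end{remark}

The proof in \cite{WXL} is built on differential inequalities for
$A=\|\nabla v\|_{L^2}^2+\|\mu\|_{L^2}^2$ whose right-hand sides vanish with
$A$. These take three term-by-term computations, and uniqueness takes a
fourth. For the rate in $H^1\times H^2$, the stationary system is
subtracted and two more Lyapunov functionals are constructed. For
existence and smoothness the reader is referred to the method of
\cite{SL}. Later work extends the results to the general Ericksen--Leslie
system \cite{WXL13} and to weak solutions \cite{PRS}, and again reaches
strong norms through a differential inequality for the dissipation.

Our proof rests on two observations.

(i) The rate in strong norms is a consequence of smoothness. If
$h(t)=\cE(t)-\cE(+\infty)$ has bounded derivatives of all orders, then the
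dissipation $-h'$ is at most $Ch^{2\theta}$, simply because $2\theta<1$.
This replaces all the energy estimates for $(v,d-d_\infty)$.

(ii) Because of (i), the higher-order estimates only have to give
\emph{bounds}. So we never differentiate $A$, and use plain Sobolev norms
of $U=(v,d,\nabla d)$. Derivatives of a solution and differences of
solutions solve the same linear system, in which the stretching terms
cancel. For derivatives, the remainder has the form of the Navier--Stokes
nonlinearity in $U$, plus derivatives of a polynomial in $d$. One product
inequality bounds it for all orders and both dimensions.

Several ingredients are borrowed. The cancellation itself is present in
\cite{SL,WXL}. It has been used at the $H^s$ level for Ericksen--Leslie
systems \cite{CRW,WZZ}, and for a linearized $Q$-tensor system \cite{ADL}.
Section 3.2 is the usual argument of \L ojasiewicz and Simon
\cite{Lo,S83}, with the $L^2$ rate of \cite{HJ}. The two continuation
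arguments in Section 4 follow the ideas of \cite{LL95,WXL}. Interpolation
against uniform derivative bounds is also common for geometric flows
(cf. e.g., \cite{DPS,MP}). Applied to $d-d_\infty$ it would lose part of
the exponent in \eqref{rate}; applied to $h$ it does not. We assume no
result on liquid crystal flows, and we derive the \L ojasiewicz--Simon
inequality from its finite dimensional version.

Section 2 contains the linear inequality and the local theory. Theorem
\ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in
Section 4. Section 5 gives the example announced in Remark \ref{const}.

\section{Preliminaries}

All function spaces are taken over $\T^n$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $L^2$, and
$\|u\|_{H^k}^2=\sum_{|\kappa|\le k}\|\partial^\kappa u\|^2$. Let $\PP$ be
the Leray projection and $\Pi_N$ the projection onto the Fourier modes
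$|j|\le N$. The generic constants $C$ in Sections 2--4 are independent of
$\alpha$.

Besides the Poincar\'e inequality on $V$, the embeddings $H^1\subset L^6$
and $H^s\subset L^\infty$ ($s>n/2$), and interpolation between the spaces
$H^s$, we use Agmon's inequalities (cf. \cite{Te})
\begin{equation}\label{agmon}
\|u\|_{L^\infty}^2\le C\|u\|_{H^1}\|u\|_{H^2}\quad(n=2,3),\qquad
\|u\|_{L^\infty}^2\le C\|u\|\|u\|_{H^2}\quad(n=2),
\end{equation}
and Moser's product inequality for the components of a vector function $u$
(cf. \cite[Chapter 13, \S3]{Ta}):
\begin{equation}\label{moser}
\|\partial^{\kappa_1}u_{i_1}\cdots\partial^{\kappa_r}u_{i_r}\|
\le C\|u\|_{L^\infty}^{r-1}\|u\|_{H^k}
\qquad\text{if }|\kappa_1|+\dots+|\kappa_r|\le k.
\end{equation}

For vectors $a,b$ and a matrix $B$, put
\[
L_aB=\alpha Ba-(1-\alpha)B^Ta,\qquad
L_a^*b=\alpha\,b\otimes a-(1-\alpha)\,a\otimes b.
\]
Both are linear in $a$, and $L_aB\cdot b=B:L_a^*b$. With $\Lambda=1-\Delta$
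and $\varphi(d)=f(d)-d$ we have $\mu=\Lambda d+\varphi(d)$. Eliminating the
pressure, we rewrite \eqref{1}--\eqref{3} in the equivalent form
\begin{equation}\label{sys}
v_t-\nu\Delta v=\PP\nabla\cdot(L_d^*\Lambda d+G),\qquad
d_t+\Lambda d=L_d\nabla v+g,
\end{equation}
where $G$ and $g$ are the following polynomials in $U=(v,d,\nabla d)$:
\[
G=L_d^*\varphi(d)-v\otimes v-\nabla d\odot\nabla d,\qquad
g=-v\cdot\nabla d-\varphi(d).
\]
Throughout the paper,
\[
c=\min\{1,\nu\},\qquad Y_k=1+\|U\|_{H^k}^2,\qquad
M=1+\|U\|_{L^\infty}^2+\|d\|_{L^\infty}^6.
\]
Thus $Y_k$ is comparable to $1+\|v\|_{H^k}^2+\|d\|_{H^{k+1}}^2$. Since
$\|\Lambda d\|^2=\|d\|^2+2\|\nabla d\|^2+\|\nabla^2d\|^2$,
\begin{equation}\label{coer}
Y_{k+1}-Y_0\le\|\nabla U\|_{H^k}^2
\le\|\nabla v\|_{H^k}^2+\|\Lambda d\|_{H^k}^2.
\end{equation}

\begin{lemma}\label{lin}
Let $a(x,t)$ be bounded and $\tilde G,\tilde g\in L^2(0,T;L^2)$. If
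$(w,e)\in L^2(0,T;V\times H^2)$ solves
\begin{equation}\label{linsys}
w_t-\nu\Delta w=\PP\nabla\cdot(L_a^*\Lambda e+\tilde G),\qquad
e_t+\Lambda e=L_a\nabla w+\tilde g,
\end{equation}
then
\[
\frac{d}{dt}\big(\|w\|^2+\|e\|_{H^1}^2\big)+\nu\|\nabla w\|^2
+\|\Lambda e\|^2\le\nu^{-1}\|\tilde G\|^2+\|\tilde g\|^2.
\]
The same holds if $\Pi_N$ is applied to both right-hand sides of
\eqref{linsys} and $w,e$ lie in the range of $\Pi_N$.
\end{lemma}

\begin{proof}
We have $(w_t,e_t)\in L^2(0,T;V'\times L^2)$, so we may test the equations
with $w$ and $\Lambda e$. The terms $-(L_a^*\Lambda e,\nabla w)$ and
$(L_a\nabla w,\Lambda e)$ cancel. What remains on the right is
$-(\tilde G,\nabla w)+(\tilde g,\Lambda e)$, to which we apply Young's
inequality.
\end{proof}

We apply this lemma first to differences and then to derivatives.

\begin{corollary}\label{uniq}
Problem \eqref{sys}, \eqref{4} has at most one solution in
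$L^\infty(0,T;V\times H^2)$.
\end{corollary}

\begin{proof}
Given two solutions, let $W=U_1-U_2=(w,e,\nabla e)$. Then \eqref{linsys}
holds with
\[
a=d_1,\qquad\tilde G=G(U_1)-G(U_2)+L_e^*\Lambda d_2,\qquad
\tilde g=g(U_1)-g(U_2)+L_e\nabla v_2.
\]
As $d_1,d_2$ are bounded,
$|\tilde G|+|\tilde g|\le C(1+|U_1|+|U_2|)|W|+C|\nabla U_2||e|$. The $U_i$
are bounded in $H^1\subset L^6$, so Lemma \ref{lin}, \eqref{coer} and
\eqref{agmon} give
\[
\frac{d}{dt}\|W\|^2+c\|\nabla W\|^2
\le C\big(\|W\|_{L^3}^2+\|e\|_{L^\infty}^2\big)\le C\|W\|\|W\|_{H^1}.
\]
Hence $\frac{d}{dt}\|W\|^2\le C\|W\|^2$, and $W=0$.
\end{proof}

\begin{lemma}\label{high}
For every $k\ge1$, smooth solutions of \eqref{sys} satisfy
\begin{equation}\label{Yk}
Y_k'+cY_{k+1}\le CMY_k,\qquad C=C(k,\nu,\eta).
\end{equation}
So do solutions of the Galerkin system, in which $v,d$ lie in the range of
$\Pi_N$ and $\Pi_N$ is applied to the right-hand sides of \eqref{sys}.
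\end{lemma}

\begin{proof}
Let $|\kappa|\le k$. The pair $(\partial^\kappa v,\partial^\kappa d)$ solves
\eqref{linsys} with $a=d$ and forcing terms
\[
G_\kappa=\partial^\kappa G+\sum_{0<\gamma\le\kappa}\binom\kappa\gamma
L^*_{\partial^\gamma d}\,\Lambda\partial^{\kappa-\gamma}d,\qquad
g_\kappa=\partial^\kappa g+\sum_{0<\gamma\le\kappa}\binom\kappa\gamma
L_{\partial^\gamma d}\,\nabla\partial^{\kappa-\gamma}v.
\]
By Lemma \ref{lin},
\begin{equation}\label{sum}
Y_k'+\nu\|\nabla v\|_{H^k}^2+\|\Lambda d\|_{H^k}^2
\le\sum_{|\kappa|\le k}\big(\nu^{-1}\|G_\kappa\|^2+\|g_\kappa\|^2\big).
\end{equation}
In the sums over $\gamma$, the factor $\partial^\gamma d$ is a derivative of
$U$ of order $|\gamma|-1$, and the other factor involves derivatives of $U$
of order at most $k-|\gamma|+1$. Thus each term of $G_\kappa$ and
$g_\kappa$ is a product either of two derivatives of $U$, or of one to four
derivatives of $d$, with total order at most $k$ (order zero is allowed).
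By \eqref{moser},
\begin{equation}\label{force}
\|G_\kappa\|^2+\|g_\kappa\|^2\le C(k,\eta)MY_k.
\end{equation}
Now \eqref{Yk} follows from \eqref{sum} and \eqref{coer}.
\end{proof}

\begin{proposition}\label{local}
For every $R\ge1$ there is $T=T(R,\nu,\eta)\in(0,1]$ such that, if
$Y_1(0)\le R$, then \eqref{1}--\eqref{4} has a classical solution on
$[0,T]$ with $Y_1\le2R$. For $0<\tau\le T$, each derivative of $(v,d)$ in
$(x,t)$ is bounded on $\T^n\times[\tau,T]$ in terms of its order and of
$\tau,R,\nu,\eta$.
\end{proposition}

\begin{proof}
Solve the Galerkin system, which is an ODE, with data $\Pi_N(v_0,d_0)$. By
\eqref{agmon}, $M\le C(Y_1^{1/2}Y_2^{1/2}+Y_1^3)$, so \eqref{Yk} and Young's
inequality give $Y_1'+\frac c2Y_2\le CY_1^4$. Choose $T\le1$ with
$C(2R)^4T<R$. Then the approximate solution exists on $[0,T]$, and there
\begin{equation}\label{short}
Y_1(t)+\frac c2\int_0^tY_2\,ds\le Y_1(0)+C(2R)^4t\le2R.
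\end{equation}
In particular $\int_0^TM\,dt\le C$. By \eqref{Yk}, the function
$Z=\sum_{j=0}^{k}\frac{(ct)^j}{j!}Y_{j+1}$ satisfies
\[
Z'\le\sum_{j=0}^k\frac{(ct)^j}{j!}\big(Y_{j+1}'+cY_{j+2}\big)\le CMZ,
\qquad Z(0)\le R.
\]
Hence $t^kY_{k+1}(t)\le C(k,R,\nu,\eta)$ for all $k$. This bounds all space
derivatives for $t\ge\tau$, uniformly in $N$. The equations then bound the
time derivatives, as $\PP$ and $\Pi_N$ are contractions on each $H^k$. By
the Arzel\`a--Ascoli theorem, a subsequence converges with all derivatives,
locally uniformly on $\T^n\times(0,T]$, to a solution of \eqref{sys} with
the same bounds.

The bound $Y_1\le2R$ and the equations also give $\|v_t\|_{V'}+\|d_t\|\le C$
on $[0,T]$, uniformly in $N$. So, as $t\to0$, the limit solution tends to
$(v_0,d_0)$ in $V'\times L^2$, hence weakly in $V\times H^2$. The
convergence is strong, because $\limsup_{t\to0}Y_1(t)\le Y_1(0)$ by
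\eqref{short}.
\end{proof}

From now on $(v,d)$ is the unique maximal classical solution.

\begin{corollary}\label{cont}
If $Y_1\le R$ on the interval of existence, then the solution is global,
and each derivative of $(v,d)$ in $(x,t)$ is bounded on
$\T^n\times[1,\infty)$ in terms of its order and of $R,\nu,\eta$.
\end{corollary}

\begin{proof}
Proposition \ref{local} applies at every initial time with the same $T$,
and by Corollary \ref{uniq} it continues our solution. For the bounds at a
time $t\ge1$, start at $t-T$.
\end{proof}

Finally we recall the basic energy law. Test \eqref{1} with $v$ and
\eqref{3} with $\mu$. The terms $(L_d\nabla v,\mu)$ cancel as before, and
$(v\cdot\nabla d,\mu)=(\nabla d\odot\nabla d,\nabla v)$ because
$\nabla\cdot v=0$. Therefore
\begin{equation}\label{law}
\cE'=-D,\qquad D:=\nu\|\nabla v\|^2+\|\mu\|^2.
\end{equation}
The energy bounds $Y_0$, and hence $\|\varphi(d)\|$, since $H^1\subset L^6$.
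Using \eqref{coer} and $\Lambda d=\mu-\varphi(d)$, we find a constant $K$,
depending only on $\eta$ and an upper bound for $\cE(0)$, such that
\begin{equation}\label{low}
Y_0\le K,\qquad Y_1\le K+\frac2cD,\qquad
\int_s^tY_1\,d\tau\le K(t-s)+\frac2c\,\cE(0).
\end{equation}

\section{The Two Dimensional Case}

\subsection{Uniform estimates}

\begin{lemma}\label{2d}
If $n=2$, then $Y_1\le R$ on the interval of existence, where $R$ depends
only on $\nu$, $\eta$, $\|v_0\|_{H^1}$ and $\|d_0\|_{H^2}$.
\end{lemma}

\begin{proof}
We have $\|U\|_{L^\infty}^2\le C\|U\|\|U\|_{H^2}$ and
$\|d\|_{L^\infty}^6\le C\|d\|_{H^{4/3}}^6\le C\|d\|_{H^1}^5\|d\|_{H^3}$.
Since $Y_0\le K$, this gives $M\le CY_2^{1/2}$, and \eqref{Yk} yields
$Y_1'\le CY_1^2$. Integrating $(\log Y_1)'\le CY_1$ with the help of
\eqref{low}, we find a constant $b$ such that
\begin{equation}\label{step}
Y_1(t)\le b\,Y_1(s)\qquad\text{whenever }0\le t-s\le1.
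\end{equation}
Take $s=0$ if $t\le1$, and average over $s\in[t-1,t]$ otherwise. By
\eqref{low},
\begin{equation}\label{unif}
Y_1(t)\le bR_0,\qquad R_0:=\max\Big\{Y_1(0),\,K+\frac2c\,\cE(0)\Big\}.
\end{equation}
The lemma follows.
\end{proof}

By Corollary \ref{cont}, the solution is global. \emph{The rest of this
section uses only the bound $Y_1\le R$, and is valid for $n=2$ and $n=3$.}

\subsection{Convergence to a steady state}

\L ojasiewicz's theorem \cite{Lo} says that if a real analytic function
$\Gamma$ of finitely many variables has a critical point $\xi_0$, then
$|\Gamma(\xi)-\Gamma(\xi_0)|^{1-\theta_0}\le C|\nabla\Gamma(\xi)|$ near
$\xi_0$, for some $\theta_0\in(0,\frac12]$. The following consequence is
well known. We include a proof by Simon's method of finite dimensional
reduction \cite{S83}.

\begin{lemma}[\L ojasiewicz--Simon inequality]\label{LS}
For each critical point $\psi\in H^1$ of $E$ there are
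$\theta\in(0,\frac12)$ and $\beta>0$ such that
\[
|E(u)-E(\psi)|^{1-\theta}\le\|-\Delta u+f(u)\|_{(H^1)'}
\qquad\text{if }\|u-\psi\|_{H^1}<\beta.
\]
Any such $\theta$ is called a \L ojasiewicz exponent of $\psi$.
\end{lemma}

\begin{proof}
$E$ is a continuous polynomial on $H^1$, and $F''\ge-\eta^{-2}I$. So we can
fix $N$ so large that $E''(u)[z,z]\ge\frac12\|z\|_{H^1}^2$ for all
$u\in H^1$ and all $z\in X:=H^1\cap\ker\Pi_N$. By the Lax--Milgram lemma and
the analytic implicit function theorem (cf. \cite[\S15]{De}), for
$\xi\in\Pi_NH^1$ near $\xi_0=\Pi_N\psi$ there is $p(\xi)\in\xi+X$, analytic
in $\xi$, with $E'(p(\xi))|_X=0$ and $p(\xi_0)=\psi$. The function
$\Gamma=E\circ p$ is analytic, and $\Gamma'(\xi)$ is the restriction of
$E'(p(\xi))$ to $\Pi_NH^1$.

For $u$ near $\psi$, put $q=p(\Pi_Nu)$, $z=u-q\in X$ and
$\delta=\|E'(u)\|_{(H^1)'}\le1$. Then
\[
\tfrac12\|z\|_{H^1}^2\le\langle E'(u)-E'(q),z\rangle
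=\langle E'(u),z\rangle\le\delta\|z\|_{H^1},
\]
so $\|z\|_{H^1}\le2\delta$. As $E''$ is locally bounded and
$\langle E'(q),z\rangle=0$, we get $|E(u)-E(q)|\le C\delta^2$ and
$|\nabla\Gamma(\Pi_Nu)|\le C\|E'(q)\|_{(H^1)'}\le C\delta$.
\L ojasiewicz's theorem now gives
\[
|E(u)-E(\psi)|\le C\delta^2+|\Gamma(\Pi_Nu)-\Gamma(\xi_0)|
\le C\delta^{1/(1-\theta_0)}.
\]
Taking $\theta<\theta_0$ and $\beta$ small removes the constant.
\end{proof}

By \eqref{law}, $D$ is integrable on $(0,\infty)$. So by Corollary
\ref{cont} there are times $s_j\to\infty$ such that $D(s_j)\to0$ and
$d(s_j)$ converges in $C^\infty$. The limit $d_\infty$ solves
$-\Delta d_\infty+f(d_\infty)=0$, and $v(s_j)\to0$ in $V$. Consequently
\[
h(t):=\cE(t)-E(d_\infty)
\]
is nonincreasing and tends to $0$. Let $\theta,\beta$ be any constants for
which Lemma \ref{LS} holds at $\psi=d_\infty$. Until the end of this
section, constants depend only on $R,\nu,\eta,\theta$.

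\begin{lemma}\label{L2}
There is $t_0\ge1$ such that
\[
\|d(t)-d_\infty\|\le Ch(t)^\theta,\qquad
h(t)\le C(1+t-t_0)^{-\frac1{1-2\theta}},\qquad\forall\,t\ge t_0.
\]
\end{lemma}

\begin{proof}
Equation \eqref{3} gives
\[
\|d_t\|\le\|v\|_{L^4}\|\nabla d\|_{L^4}+\|d\|_{L^\infty}\|\nabla v\|+\|\mu\|
\le CD^{1/2}.
\]
If $h$ vanishes at some time, then $D=0$ and $d=d_\infty$ from that time
on, and we are done. So let $h>0$. By interpolation and the $H^2$ bound,
there is $\rho>0$ such that $\|d(t)-d_\infty\|<\rho$ implies
$\|d(t)-d_\infty\|_{H^1}<\beta$. At such times Lemma \ref{LS} gives
$h^{1-\theta}\le\|v\|^{2-2\theta}+\|\mu\|\le CD^{1/2}$. Since $h'=-D$, it
follows that
\begin{equation}\label{ode}
\|d_t\|\le CDh^{\theta-1}=-C_*(h^\theta)',\qquad
(h^{2\theta-1})'=(1-2\theta)Dh^{2\theta-2}\ge C^{-1}.
\end{equation}
Choose $t_0=s_j\ge1$ with
$\rho':=\|d(t_0)-d_\infty\|+C_*h(t_0)^\theta<\rho$. As long as
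$\|d-d_\infty\|$ stays below $\rho$ after $t_0$, the first inequality keeps
it at most $\rho'$. Hence \eqref{ode} holds for all $t\ge t_0$. Integrate
the first inequality over $[t,s_j]$ and let $j\to\infty$. Integrate the
second over $[t_0,t]$ and use $h(t_0)\le\cE(0)\le C$. This gives the two
estimates.
\end{proof}

\subsection{Convergence rate}

The next lemma is the Landau--Kolmogorov inequality for $h$ on the
half-line $[t,\infty)$.

\begin{lemma}\label{LK}
$D(t)\le Ch(t)^{2\theta}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge2$ with $1-\frac1m\ge2\theta$. Since $\cE$ is the
integral of a polynomial in $U$, Corollary \ref{cont} shows that
$|h^{(m)}|\le C$ on $[1,\infty)$. By Lagrange interpolation there are
numbers $a_0,\dots,a_{m-1}$ with $q'(0)=\sum_ja_jq(j)$ for all polynomials
$q$ of degree less than $m$. Apply this to the Taylor polynomial of
$s\mapsto h(t+\tau s)$. As $h$ is nonnegative and nonincreasing,
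\[
\tau|h'(t)|\le\sum_j|a_j|\,h(t+j\tau)+C\tau^m\le C\big(h(t)+\tau^m\big),
\qquad\forall\,\tau>0.
\]
Dividing by $\tau$ and letting $\tau\downarrow h(t)^{1/m}$, we get
$D(t)=|h'(t)|\le Ch(t)^{1-1/m}\le Ch(t)^{2\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only \eqref{rate} remains to be shown. We have
$\Lambda(d-d_\infty)=\mu-\varphi(d)+\varphi(d_\infty)$, and $d,d_\infty$ are
uniformly bounded. So Lemmas \ref{L2} and \ref{LK} give, for $t\ge t_0$,
\[
\|v\|_{H^1}+\|d-d_\infty\|_{H^2}\le C\big(D^{1/2}+\|d-d_\infty\|\big)
\le Ch^\theta\le C(1+t-t_0)^{-\frac{\theta}{1-2\theta}}.
\]
For $t\le t_0$ the left-hand side is at most $C$. Since
$1+t\le(1+t_0)(1+\max\{t-t_0,0\})$, we obtain \eqref{rate} with the constant
described in Remark \ref{const}.
\end{proof}

\section{The Three Dimensional Case}

By Corollary \ref{cont} and Sections 3.2--3.3, it suffices in both theorems
to bound $Y_1$ on the interval of existence.

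\begin{proof}[Proof of Theorem \ref{T2}]
Let $\nu\ge1$, so that $c=1$. In this proof constants depend only on $\eta$
and $K$, and not on $\nu$. Put
$S=\nu\|\nabla v\|_{H^1}^2+\|\Lambda d\|_{H^1}^2$. By \eqref{agmon},
$Y_0\le K$ and interpolation,
$\|d\|_{L^\infty}^6\le C\|d\|_{H^2}^3\le C\|d\|_{H^3}^{3/2}$. Thus
$M\le CY_2\le C(1+S)$ by \eqref{coer}, and \eqref{force} gives
$\|G_\kappa\|^2\le C(1+S)Y_1$ for $|\kappa|\le1$. For these $\kappa$,
H\"older's inequality gives
\[
\|g_\kappa\|^2\le C\big(\|v\|_{L^\infty}+\|\nabla v\|_{L^3}+1
+\|d\|_{L^6}^2\big)^2\|d\|_{H^2}^2\le C(1+\nu^{-1}S)Y_1.
\]
Inserting both bounds in \eqref{sum}, we obtain
\[
Y_1'+S\le C_1(1+\nu^{-1}S)Y_1.
\]
Let $\nu\ge\nu_0:=\max\{1,2C_1e^{C_1}R_0\}$, with $R_0$ as in \eqref{unif}.
On any interval $[0,t]$ where $Y_1\le2e^{C_1}R_0$, we have $Y_1'\le C_1Y_1$.
There \eqref{step}, and hence \eqref{unif}, holds with $b=e^{C_1}$. By
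continuity, $Y_1\le e^{C_1}R_0$ on the whole interval of existence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The minimum of $E$ is $0$, so $d^*$ is a constant unit vector. Hence
$\cE(0)\le C(\eta)\sigma^2$ for $\sigma\le1$, and we can fix $K$ and
$R\ge\max\{Y_1(0),K+1\}$ depending only on $\eta$. Let $T=T(R,\nu,\eta)$ be
given by Proposition \ref{local}, and take $\sigma$ so small that
$\frac2c\cE(0)\le\frac T2$.

Suppose that $Y_1(s)\le R$. Then the solution exists on $[s,s+T]$, and
$Y_1\le2R$ there. By \eqref{low}, the mean of $Y_1$ over $[s+\frac T2,s+T]$
is at most $K+1$, so $Y_1(s')\le R$ for some $s'$ in this interval.
Starting from $s=0$ and repeating, we get $Y_1\le2R$ on $[0,\infty)$.
\end{proof}

\section{Remark on the Constant in the Convergence Rate}

The constant in \eqref{rate} cannot be a function of $\nu$, $\eta$,
$\theta$, $\|v_0\|_{H^1}$, $\|d_0\|_{H^2}$ and $d_\infty$ alone. To see
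this, let $e_1$ be the first coordinate vector and let $r(x_1,t)$ be a
periodic solution of
\[
r_t=r_{x_1x_1}+\eta^{-2}(1-r^2)r.
\]
For $v=0$ and $d=re_1$, the stress in \eqref{1} is a function of $(x_1,t)$
times $e_1\otimes e_1$. Its divergence is a gradient, so $(0,re_1)$ solves
\eqref{1}--\eqref{3}.

Take $r(x_1,0)=\varepsilon_j(2+\cos2\pi jx_1)$, with $\varepsilon_j>0$ fixed
by $\|d_0\|_{H^2}=1$. Then $\varepsilon_j\to0$ as $j\to\infty$. Comparison
with spatially constant solutions shows that $r\to1$ as $t\to\infty$ and
that $0<r\le3\varepsilon_j\exp(t/\eta^2)$. So all these solutions have the
same initial norms and the same limit $d_\infty=e_1$. However,
$\|d(t)-e_1\|\ge\frac12$ up to the time
$\eta^2\log\frac1{6\varepsilon_j}$, which tends to infinity with $j$.

\begin{thebibliography}{99}

\bibitem{ADL} H. Abels, G. Dolzmann and Y. Liu, Strong solutions for the
Beris--Edwards model for nematic liquid crystals with homogeneous Dirichlet
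boundary conditions, arXiv:1312.5988.

\bibitem{CRW} C. Cavaterra, E. Rocca and H. Wu, Global weak solution and
blow-up criterion of the general Ericksen--Leslie system for nematic liquid
crystal flows, J. Differential Equations \textbf{255} (2013), 24--57.

\bibitem{DPS} A. Dall'Acqua, P. Pozzi and A. Spener, The
\L ojasiewicz--Simon gradient inequality for open elastic curves,
arXiv:1604.07559.

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer,
Berlin, 1985.

\bibitem{HJ} A. Haraux and M. A. Jendoubi, Decay estimates to equilibrium
for some evolution equations with an analytic nonlinearity, Asymptot. Anal.
\textbf{26} (2001), 21--36.

\bibitem{LL95} F.-H. Lin and C. Liu, Nonparabolic dissipative systems
modeling the flow of liquid crystals, Comm. Pure Appl. Math. \textbf{48}
(1995), 501--537.

\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES
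lecture notes, 1965.

\bibitem{MP} C. Mantegazza and M. Pozzetta, The \L ojasiewicz--Simon
inequality for the elastic flow, arXiv:2007.16093.

\bibitem{PRS} H. Petzeltov\'a, E. Rocca and G. Schimperna, On the long-time
behavior of some mathematical models for nematic liquid crystals,
arXiv:1107.5445.

\bibitem{S83} L. Simon, Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems, Ann. of Math.
\textbf{118} (1983), 525--571.

\bibitem{SL} H. Sun and C. Liu, On energetic variational approaches in
modeling the nematic liquid crystal flows, Discrete Contin. Dyn. Syst.
\textbf{23} (2009), 455--475.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, Springer, New York, 1996.

\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations and Nonlinear
Functional Analysis}, 2nd ed., SIAM, Philadelphia, 1995.

\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, Well-posedness of the
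Ericksen--Leslie system, arXiv:1208.6107.

\bibitem{W10} H. Wu, Long-time behavior for nonlinear hydrodynamic system
modeling the nematic liquid crystal flows, arXiv:0904.0390.

\bibitem{WXL} H. Wu, X. Xu and C. Liu, Asymptotic behavior for a nematic
liquid crystal model with different kinematic transport properties, Calc.
Var. Partial Differential Equations \textbf{45} (2012), 319--345;
arXiv:0901.1751.

\bibitem{WXL13} H. Wu, X. Xu and C. Liu, On the general Ericksen--Leslie
system: Parodi's relation, well-posedness and stability, arXiv:1105.2180.

\end{thebibliography}

\end{document}
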